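\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Positive scalar curvature on unitary orbifolds]
{Positive scalar curvature on unitary orbifolds:\\ classification in arbitrary depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

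\begin{abstract}
We extend the classification theorems of Gromov--Lawson and Stolz to a class of singular spaces of arbitrary depth. Let $X$ be a closed oriented orbifold of dimension at least five, with singular set of codimension at least three, whose isotropy representations carry compatible complex structures. Compact complex varieties with quotient singularities are examples. If the regular part of $X$ is simply connected and not spin, then $X$ admits a metric of positive scalar curvature (psc). If it is simply connected and spin, and the isotropy representations split into line bundles, then $X$ admits a psc metric exactly when its $\alpha$-invariant vanishes. No multiple or stabilization of $X$ is needed. For any fundamental group in which the isotropy groups die, we reduce the problem to the one for a smooth manifold. As an application, the moduli space $\overline{\cM}_g$ carries a psc orbifold metric for $g\ge5$.
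\end{abstract}

\maketitle

\section{Introduction}

Botvinnik, Piazza and Rosenberg \cite{BPR1,BPR2} study which stratified spaces carry metrics of positive scalar curvature (psc) adapted to their singularities. Their existence theorems concern spaces of depth one. In the main case the link bounds an equivariant psc manifold, so the singularity can be removed in one step. In \cite[Section~7.4]{BPR2} they ask for a theory in higher depth, with algebraic varieties and moduli spaces in mind. They name two difficulties: curvature estimates near iterated strata, and a bordism theorem. In this paper we give such a theory for quotient singularities.

Our spaces are compact effective oriented orbifolds $X$ whose singular set $\Sigma$ has codimension at least three. We write $X^\circ=X\setminus\Sigma$ for the regular part. Such an $X$ is a Thom--Mather pseudomanifold, with no bound on its depth. Its links are quotients $S(V)/\Gamma$ of round spheres, and are themselves singular in general. A \emph{metric} on $X$ is a smooth orbifold metric. The symbol $\pi_1(X)$ refers to the underlying space, while $\pi_1(X^\circ)$ is the orbifold fundamental group.

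We call $X$ \emph{unitary} if near $\Sigma$ there are a complex vector bundle $E$ and a real-linear bundle map $j\colon TX\to E$ such that the isotropy groups act trivially on the kernel and cokernel of $j$. We call $X$ \emph{split} if $E$ can be taken to be a sum of line bundles. Complex and symplectic orbifolds are unitary, as are all orbifolds with isolated singularities. Toric orbifolds and orbifolds with isolated cyclic singularities are split (Example~\ref{ex}).

When $X^\circ$ is spin, the Dirac operator of $X$ has an index $\alpha^\pi(X)\in KO_n(C^*_{r,\bR}\pi)$, where $\pi=\pi_1(X)$. We omit $\pi$ when it is trivial.

\begin{Theorem}[obstruction theorem]\label{thm:obs}
Let $X$ be a closed connected unitary orbifold of dimension $n$ with a psc metric. Put $\pi=\pi_1(X)$, and let $u\colon X\to B\pi$ be the classifying map.
\begin{enumerate}
\item If $X^\circ$ is spin, then $\alpha^\pi(X)=0$.
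\item There are a closed oriented psc manifold $Y$ and a map $f\colon Y\to X$ with $f_*[Y]=[X]$. Consequently $u_*[X]=0$ in $H_n(B\pi;\bQ)$.
\end{enumerate}
\end{Theorem}

Part (1) is the usual Lichnerowicz argument. The last assertion of (2) uses OpenAI's recent theorem that psc manifolds are rationally inessential \cite{OAI}. Our main result is the following.

\begin{Theorem}[existence theorem]\label{thm:main}
Let $X$ be a closed connected unitary orbifold of dimension $n\ge5$, with $X^\circ$ simply connected.
\begin{enumerate}
\item If $X^\circ$ is not spin, then $X$ admits a psc metric.
\item If $X^\circ$ is spin and $X$ is split, then $X$ admits a psc metric if and only if $\alpha(X)=0$ in $KO_n$.
\end{enumerate}
\end{Theorem}

For $\Sigma=\varnothing$ these are the theorems of Gromov--Lawson \cite[Corollary~C]{GL} and Stolz \cite[Theorem~A]{St}, and our proof uses them. In (1) the isotropy groups are arbitrary finite groups.

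\begin{Remark}
The cones over the round links are flat, in agreement with the normalization in \cite{BPR2}. Unlike \cite{BPR2}, we do not require the metric to be an exact cone bundle near a stratum. For this reason the strata contribute no obstruction of their own, and they need not be spin or simply connected.
\end{Remark}

Both theorems rest on a resolution of singularities in which everything discarded has positive scalar curvature.

\begin{Theorem}[resolution theorem]\label{thm:res}
Let $X$ be a closed connected unitary orbifold. There are a closed oriented manifold $\wt X$, a map $\rho\colon\wt X\to X$ of degree one, and a closed psc orbifold $P$ with a map to $\Sigma$, such that $X$ is bordant over $X$ to $\wt X\sqcup P$. The singular sets of $P$ and of the bordism have codimension at least three. If $X^\circ$ is spin and $X$ is split, then $\wt X$ and the regular parts of $P$ and of the bordism can be taken to be spin, compatibly with $X^\circ$.
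\end{Theorem}

We can now admit a fundamental group. Write $\Omega^{SO,+}_n(B\pi)$ and $\Omega^{{\rm spin},+}_n(B\pi)$ for the subgroups of bordism classes represented by psc manifolds.

\begin{Theorem}\label{thm:pi}
Let $X$ be a closed connected unitary orbifold of dimension $n\ge5$. Assume that $\pi_1(X^\circ)\to\pi=\pi_1(X)$ is an isomorphism.
\begin{enumerate}
\item If the universal cover of $X^\circ$ is not spin, then $X$ admits a psc metric if and only if $[\wt X,u\rho]\in\Omega^{SO,+}_n(B\pi)$.
\item If $X^\circ$ is spin and $X$ is split, take $\wt X$ to be the spin resolution. Then $X$ admits a psc metric if and only if $[\wt X,u\rho]\in\Omega^{{\rm spin},+}_n(B\pi)$. If $\pi$ satisfies the Gromov--Lawson--Rosenberg conjecture in dimension $n$, this is equivalent to $\alpha^\pi(X)=0$.
\end{enumerate}
\end{Theorem}

The kernel of $\pi_1(X^\circ)\to\pi_1(X)$ is normally generated by the images of the isotropy groups. So the hypothesis holds, for instance, whenever $\pi_1(X^\circ)$ is torsion-free. It cannot be dropped (Remark~\ref{rem:pi}).

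\begin{Corollary}\label{cor:var}
Let $X$ be a compact normal complex variety with quotient singularities and $\dim_\bC X\ge3$. Suppose that its smooth locus is simply connected and that the canonical class is not divisible by two in $H^2(X^\circ;\bZ)$. Then $X$ admits a psc orbifold metric. This applies to the coarse moduli space $\overline{\cM}_g$ of stable curves for $g\ge5$.
\end{Corollary}

The closest earlier result is due to Hanke \cite{Ha}. He constructs invariant psc metrics on fixed point free $S^1$-manifolds of dimension at least six with isotropy groups of odd order, when the union of the maximal orbits is simply connected and not spin. The orbit spaces there are orbifolds with cyclic isotropy, and Theorem~\ref{thm:main}(1) is a counterpart for arbitrary finite groups. Wiemeler \cite{Wi} obtains results on invariant psc metrics for spin circle manifolds, after taking connected sums of several copies. Stolz's groups for proper actions are studied in \cite{PSZ}.

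Several of our tools are adapted from other work. The bordism theorem of Section~\ref{sec:bord} is an orbifold version of Hanke's equivariant bordism principle \cite{Ha}. Our blow-ups are Lerman's cuts \cite{Le}, without a symplectic form. The order in which we perform them follows the pattern of resolution of quotient singularities in algebraic geometry, in particular Bergh's destackification \cite{Be}. Unitary structures are a variant of the normal complex structures of Bai and Xu \cite{BX}; see \cite{AB} for resolution in complex orbifold bordism. Two further observations make the proof work. First, each weighted blow-up changes the orbifold, up to bordism, by a bundle with positively curved fibers, so no curvature estimate near intersecting strata is needed. Second, by allowing negative weights, that is, by leaving the complex analytic category, we can keep every step spin in the split case.

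We do not treat arbitrary links, and in the spin case we do not remove the splitting hypothesis. Section~\ref{sec:open} explains where the method stops.

\section{Unitary orbifolds and $KO$-obstructions}

\subsection{Conventions}
From now on, an \emph{orbifold} is smooth, compact, effective and oriented, with singular set of codimension at least three. The same applies to bordisms, which have collared boundaries. Suborbifolds are exempt from the last three conditions. Vector bundles are orbifold vector bundles. A \emph{map} between orbifolds is a continuous map of the underlying spaces.

A point $x$ has a \emph{linear chart}: a ball in the tangent space $T_x$, with the action of the isotropy group $\Gamma_x$. In this chart a vector bundle $E$ is the product with the representation $E_x$, and the isotropy group of a nearby point is its stabilizer in $\Gamma_x$. Hence $\{|\Gamma_x|\ge d\}$ is closed, and $\{|\Gamma_x|=d\}$ is a manifold, given locally by the fixed subspace $T_x^{\Gamma_x}$.

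A \emph{suborbifold} is a closed subset whose preimage in a small linear chart at each of its points is an invariant linear subspace. It has a normal bundle, and the exponential map gives a tubular neighborhood. By removing tubular neighborhoods of the strata in order of decreasing isotropy, one sees that for closed $X$ the regular part $X^\circ$ is the interior of a compact manifold with boundary.

\subsection{Unitary structures}
Let a finite group $H$ act on a real vector space $V$. Then $V=V^H\oplus V_H$, where the \emph{moving part} $V_H$ is the sum of the nontrivial irreducible summands. We call an equivariant map $V\to V'$ \emph{faithful on moving parts} if $H$ acts trivially on its kernel and cokernel. Equivalently, it restricts to an isomorphism $V_H\to V'_H$. This property passes to subgroups, to composites, and to nearby equivariant maps.

\begin{Definition}
A \emph{unitary structure} on a closed orbifold $X$ consists of an open neighborhood $U$ of $\Sigma$, a complex vector bundle $E\to U$, and a real-linear bundle map $j\colon TX|_U\to E$ such that each $j_x$ is faithful on moving parts for $\Gamma_x$. It is \emph{split} if $E$ is a direct sum of complex line bundles.
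\end{Definition}

\begin{Example}\label{ex}
(a) An almost complex structure near $\Sigma$ gives a unitary structure with $E=TX$. A normal complex variety with quotient singularities has a canonical complex orbifold structure, whose regular part is the smooth locus \cite{Pr}. Its singular set has real codimension at least four.

(b) At an isolated singular point, $\Gamma_x$ acts freely on an odd-dimensional sphere. Such a representation has an invariant complex structure \cite[Chapter~7]{Wo}, so $X$ is unitary. If the groups are cyclic, then $X$ is split.

(c) For a complete simplicial toric variety with boundary divisors $D_i$, a smooth splitting of the Euler sequence gives an injection $j\colon TX\to\bigoplus\mathcal O(D_i)$ with trivial cokernel bundle. So $X$ is split.
\end{Example}

\subsection{The index}
Suppose that $X^\circ$ is spin. The regular part of a linear chart is simply connected, so the spin structure pulled back to it is the restriction of the unique spin structure on the ball. Thus $\Gamma_x$ acts on the spin bundle of the chart, and $X$ carries a $C\ell_n$-linear Dirac operator. Given a map $u\colon X\to B\pi$, twisting with the Mishchenko bundle defines
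\[
\alpha^\pi(X)\in KO_n(C^*_{r,\bR}\pi).
\]
Elliptic theory on compact orbifolds is the same as on manifolds, since it is carried out equivariantly in charts. In particular, the Lichnerowicz formula shows that $\alpha^\pi(X)=0$ if $X$ has a psc metric. Also, $\alpha^\pi$ is additive and invariant under spin orbifold bordism over $B\pi$. The $K$-homological proof of bordism invariance in \cite[Appendix~A]{BPR2} uses only ellipticity and a collar, and applies unchanged.

\section{Surgery and bordism theorems}\label{sec:bord}

\subsection{Singular handles}
We use the equivariant form of the Gromov--Lawson surgery theorem \cite{GL}, due to B\'erard-Bergery \cite{BB}; see also \cite{Ha}. That construction changes the metric only in an arbitrarily small neighborhood of the surgery sphere. It can therefore be performed in an orbifold chart, which gives the following statement.

\begin{Theorem}\label{thm:GL}
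Let a finite group $\Gamma$ act orthogonally on $V$, where $\dim V\ge3$. Suppose that a psc orbifold contains $S^{i-1}\times D(V)/\Gamma$ in codimension zero, with $i\ge0$. Then the orbifold obtained by replacing this piece with $D^i\times S(V)/\Gamma$ admits a psc metric.
\end{Theorem}

Call a critical point $x$ of a function on an orbifold \emph{good} if it is nondegenerate and the Hessian is positive definite on the moving part of $T_x$. The next lemma is the orbifold analogue of the existence of special equivariant Morse functions used in \cite{Ha}.

\begin{Lemma}\label{lem:morse}
Let $W$ be an orbifold bordism from $X_0$ to $X_1$. There is a smooth $f\colon W\to[0,1]$ with $f^{-1}(i)=X_i$ for $i=0,1$, such that all its critical points are interior and good. Moreover, there is a regular value $c$ such that the critical points in $\Sigma(W)$ lie below $c$ and all the others lie above $c$.
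\end{Lemma}

\begin{proof}
Start with a function having the required boundary values and no critical points on $\partial W$. We use downward induction on $d\ge2$. Suppose that all critical points in the closed set $\{|\Gamma_x|>d\}$ are good, hence isolated. Then the critical points on the manifold $S=\{|\Gamma_x|=d\}$ form a compact subset of its interior.

At a point of $S$ the differential is $\Gamma_x$-invariant, so it vanishes on the moving part. Thus the critical points of $f$ on $S$ are those of $f|_S$. After a small perturbation supported near that compact set, $f|_S$ is a Morse function.

At each of its finitely many critical points take linear coordinates $(y,v)$, with $y$ fixed and $v$ moving. Add to $f$ the function
\[
A\,|v|^2\,\chi(|y|/\delta)\,\chi(|v|/\delta),
\]
where $\chi$ is a cutoff equal to $1$ near $0$. This does not change $f|_S$. The Hessian is block diagonal by invariance, so the critical point becomes good for $A$ large. For $\delta$ small, the support avoids $\partial W$ and the deeper strata, and the values of $f$ remain in $(0,1)$ there. Any new critical points have smaller isotropy groups. This completes the inductive step. A final perturbation in $W^\circ$ makes the remaining critical points nondegenerate.

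Choose a metric that is Euclidean in equivariant Morse charts. The gradient flow preserves isotropy. The descending disc of a good critical point in $\Sigma(W)$ lies in its stratum. As $\Sigma(W)$ is closed, no trajectory runs upward from a critical point in $W^\circ$ to one in $\Sigma(W)$. Milnor's rearrangement argument \cite[Theorem~4.1]{Mi} uses only the flow and the absence of such trajectories. It lets us move every singular critical point below all the others, changing $f$ only by a constant near each critical point.
\end{proof}

\begin{Theorem}[surgery theorem]\label{thm:surg}
Let $W$ be an orbifold bordism from $X_0$ to $X_1$, and suppose that $X_0$ has a psc metric. Then $W=W_1\cup_YW_2$, where $Y$ has a psc metric and $W_2$ is a bordism from $Y$ to $X_1$ with the following property. For every sufficiently small compact neighborhood $N$ of $\Sigma(X_1)$, there is a product region $N\times[0,1]\subset W_2$, running from $Y$ to $N\subset X_1$, which contains $\Sigma(W_2)$.
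\end{Theorem}

\begin{proof}
Take $f$ and $c$ from Lemma~\ref{lem:morse}, and set $Y=f^{-1}(c)$. At a critical point below $c$, the group $\Gamma_x$ acts trivially on the descending space. The ascending space contains the moving part of $T_x$, whose dimension is the codimension of the stratum and so is at least three. Passing this critical point is therefore a surgery as in Theorem~\ref{thm:GL}, and $Y$ has a psc metric.

On $W_2=f^{-1}[c,1]$ there are no critical points in the singular set. Hence the downward trajectories from all points of $X_1$ near $\Sigma(X_1)$ reach $Y$, and the upward trajectories from all points of $\Sigma(W_2)$ reach $\Sigma(X_1)$. The flow gives the product region.
\end{proof}

\subsection{The bordism theorem}

\begin{Theorem}[bordism theorem]\label{thm:bord}
Let $X$ be a closed connected orbifold of dimension $n\ge5$, and let $u\colon X\to B\pi$ induce an isomorphism $\pi_1(X^\circ)\to\pi$. Let $W$ be an orbifold bordism over $B\pi$ from a psc orbifold to $X$. Assume that either
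\begin{enumerate}
\item the universal cover of $X^\circ$ is not spin, or
\item $W^\circ$ is spin.
\end{enumerate}
Then $X$ admits a psc metric.
\end{Theorem}

\begin{proof}
Apply Theorem~\ref{thm:surg}. Choose $N$ so that $M=X\setminus\operatorname{int}N$ is a compact manifold with boundary which is a deformation retract of $X^\circ$. Then
\[
Z=W_2\setminus(\operatorname{int}N\times[0,1])
\]
is a compact manifold. It is a bordism from $Y\setminus\operatorname{int}N$ to $M$, and is a product along the side boundary.

We now do surgery in the interior of $Z$, over $B\pi$, keeping the spin structure in case (2). First make $Z$ connected. The map $\pi_1(Z)\to\pi$ is split by $\pi_1(M)$, and $\pi$ is finitely presented, so finitely many surgeries on circles make it an isomorphism.

Then $\pi_2(Z,M)$ is a finitely generated $\bZ\pi$-module and a quotient of $\pi_2(Z)$. Represent generators by disjoint embedded $2$-spheres. In case (2) their normal bundles are trivial. In case (1) we arrange this by adding, where necessary, an element of $\pi_2(M)$ on which $w_2$ is nonzero. Since $\dim Z\ge6$, surgery on these spheres makes $(Z,M)$ $2$-connected.

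By \cite[Theorem~3]{Wa}, $Z$ now has a handle decomposition on $M$ without handles of index at most $2$. Read in the opposite direction, this exhibits $X$ as the result of surgeries of codimension at least three in the regular part of $Y$. Theorem~\ref{thm:GL} with trivial $\Gamma$ finishes the proof.
\end{proof}

\section{Weighted blow-ups}\label{sec:blow}

In this section $X$ is a closed connected orbifold with a unitary structure $(U,E,j)$.

\subsection{The construction}

\begin{Definition}\label{def:center}
A \emph{center} consists of
\begin{enumerate}
\item a connected suborbifold $F\subset\Sigma$, with normal bundle $\nu$;
\item a complex splitting $E|_F=E'\oplus E''$ such that $j(TF)\subset E'$ and $j$ maps $\nu$ isomorphically onto $E''$;
\item a fiberwise complex-linear action of $K=S^1$ on $E''$, all of whose weights are nonzero integers, of either sign.
\end{enumerate}
\end{Definition}

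We transport the action to $\nu$, and let $K$ act trivially on $TF$ and $E'$. Choose a $K$-invariant metric and connection on $\nu$, and identify the disc bundle $D(\nu)$ with a tubular neighborhood of $F$ inside $U$. Since $F\subset\Sigma$, the rank of $\nu$ is at least three.

Near $y\in F$, the total space of $\nu$ has a chart $\wt F\times V$. Here $\wt F$ is a ball in $T_yF$ and $V=\nu_y$, and the groups $\Gamma=\Gamma_y$ and $K$ act linearly and commute. Put
\[
A=\{k\in K: k\text{ acts on }\wt F\times V\text{ as some element }\gamma_k\in\Gamma\}.
\]
This is a finite subgroup of $K$. The elements $\gamma_k$ act trivially on $\wt F$, so they lie in the isotropy group of every point of $\wt F$. Conversely, linear maps that agree near one point agree everywhere. Hence $A$ is locally constant in $y$, and so is constant on $F$. Let $m=|A|$. The group
\[
\wh\Gamma=(\Gamma\times K)/\{(\gamma_k^{-1},k):k\in A\}
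\]
acts effectively on $\wt F\times V$. It has a character $\psi[\gamma,k]=k^m$ with kernel $\Gamma$. Globally, the circle $\overline K=K/A$ acts on the orbifold $\nu$.

Let $\wh\Gamma$ act on $\bC$ through $\psi$, and define
\[
P=S(\nu\oplus\bC)/\overline K,\qquad\text{locally }\ \big(\wt F\times S(V\oplus\bC)\big)/\wh\Gamma.
\]
No weight is zero, so the stabilizers are finite and slices provide orbifold charts. Let $z$ be the coordinate in $\bC$, and let $D=\{z=0\}\subset P$. Every orbit with $z\ne0$ has a representative with $z>0$, unique up to $\Gamma$. Hence $(v,z)\mapsto v/z$ identifies $P\setminus D$ with $\nu$. This orients $P$, and gives
\[
P=D(\nu)\cup_{S(\nu)}Q,\qquad Q=\big(S(\nu)\times D^2\big)/\overline K.
\]
The \emph{blow-up} of $X$ at the center is
\[
X'=\big(X\setminus\operatorname{int}D(\nu)\big)\cup_{S(\nu)}(-Q).
\]
Thus $X'\setminus D\cong X\setminus F$. Collapsing $Q$ onto $F$ gives a map $X'\to X$ of degree one.

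Suppose that $X^\circ$ is spin. A loop of diffeomorphisms of the connected spin manifold $\nu^\circ$, based at the identity, lifts to a path of automorphisms of the spin bundle which ends at $\pm1$. We call the loop \emph{odd} if the path ends at $-1$. Parity is additive under products of loops. The center is \emph{odd} if the loop given by $\overline K$ is odd.

\begin{Proposition}\label{prop:blow}
\leavevmode
\begin{enumerate}
\item The singular sets of $P$ and $X'$ have codimension at least three.
\item $P$ admits a psc metric.
\item $X$ is bordant over $X$ to $X'\sqcup P$, where $P$ maps to $F$ by the projection.
\item If $X^\circ$ is spin and the center is odd, then the regular parts of $P$, $X'$ and this bordism have compatible spin structures.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Only the points of $D$ need attention. Let $g\ne1$ stabilize $(y,v,0)$. If $\psi(g)=1$, then $g\in\Gamma$, and its fixed set in $P$ has the same codimension as its fixed set in $\wt F\times V$. Otherwise its fixed set lies in $D$, which has codimension two.

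In the second case $g$ cannot act trivially on the tangent space of $D$. Indeed, $g$ fixes $v$ and the direction of the $K$-orbit, so it would then act trivially on $\wt F\times V$, contrary to effectiveness. Hence the codimension is again at least three.

(2) Give $B=S(V\oplus\bC)/K$ the quotient of the round metric. By O'Neill's formula it has sectional curvature at least one. Its dimension is $\dim V\ge3$, so its scalar curvature is bounded below by a positive constant. Locally $P$ is a quotient of $\wt F\times B$ by the finite group $\wh\Gamma/K$.

A metric on $F$ and the connection on $\nu$ define a connection metric $g_t$ on $P$, with totally geodesic fibers $B$ scaled by $t^2$. By \cite[(9.70)]{Bes},
\[
\scal_{g_t}=t^{-2}\scal_B+\scal_F-t^2|\mathcal A|^2,
\]
where $\mathcal A$ is the O'Neill tensor for $t=1$. The last two terms are bounded by compactness. So $\scal_{g_t}>0$ for small $t$.

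(3) Attach $D(\nu)\times[-1,1]$ to $(X\sqcup-P)\times[0,1]$, along the two copies of $D(\nu)$ at height $1$, and smooth the corners. The result is a bordism from $X\sqcup-P$ to $X'$. Near its singular points it is a product of an interval with a piece of $X$ or $P$, so the codimension condition holds.

To map it to $X$, use on $X\times[0,1]$ a homotopy from the identity to a map which restricts to the projection $D(\nu)\to F$. On the other two pieces use the projections to $F$.

(4) The manifold $P^\circ\setminus D=\nu^\circ$ inherits a spin structure from $X^\circ$. Rotation of the coordinate $z$ is a circle action on $P$, which restricts on $\nu$ to the inverse of the action of $\overline K$. Near a point of $P^\circ\cap D$ it is the standard rotation of the second factor of $D^{n-2}\times D^2$.

Of the two spin structures on $D^{n-2}\times(D^2\setminus0)$, the one that extends over the center is the one for which this rotation is odd. Thus the spin structure extends over $P^\circ$. The spin structures on $X^\circ$ and $P^\circ$ agree on $D(\nu)^\circ$, so they glue over the bordism.
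\end{proof}

\subsection{The effect on isotropy}
A \emph{marking} is a finite list $\cL=(L_1,\dots,L_s)$ of complex line bundles on $U$, possibly empty. Let $\Gamma_x^\cL$ be the kernel of the action of $\Gamma_x$ on $\bigoplus_i L_{i,x}$. The marking is \emph{faithful} if all these groups are trivial.

\begin{Proposition}\label{prop:iso}
Let $\cL$ be a marking of $X$. Then $X'$ has a unitary structure and a marking $\cL'$ with the following properties.
\begin{enumerate}
\item On $X'\setminus D\cong X\setminus F$, the groups $\Gamma_x$ and $\Gamma^\cL_x$ are unchanged.
\item At $x'=[y,v,0]\in D$ we have
\[
\Gamma_{x'}^{\cL'}=\{\gamma\in\Gamma_y^\cL:\gamma v=v\},\qquad
|\Gamma_{x'}|\le\frac am\,|\Gamma_y|,
\]
where $a$ is the largest absolute value of a weight of $K$.
\item Suppose that $E$ is a sum of line bundles, that over $F$ each of them lies in $E'$ or $E''$, and that $K$ preserves each of them. Then the new unitary structure is split.
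\end{enumerate}
\end{Proposition}

\begin{proof}
Near $F$, identify $E$ and the $L_i$ with the pull-backs of their restrictions to $F$. In case (3) do this summand by summand. The connection identifies $T\nu$ with the pull-back of $TF\oplus\nu$.

The map $j$ and the pull-back of $j|_F$ agree along $F$. Close to $F$, every convex combination of them is therefore faithful on moving parts. After interpolating and shrinking the tube, we may assume that $j$ is pulled back from $F$ on a neighborhood of $D(\nu)$.

\emph{The bundle $E$.} For $k\in A$, the element $\gamma_k$ acts on $E''\cong\nu$ as $k$ does. It acts trivially on $TF$ and on $E'/j(TF)=\coker j$, hence on $E'$. So the actions of $\Gamma$ and $K$ on $E|_F$ combine to an action of $\wh\Gamma$, and $E|_F$ defines a complex bundle on $Q$.

Using representatives with $z>0$, we see that this bundle is the pull-back of $E|_F$ on $Q\setminus D$. It thus extends $E$ over $U'=(U\setminus F)\cup D$. In the same way $\psi$ defines a line bundle $\lambda$ on $Q$. It is trivialized on $Q\setminus D$, and we extend it trivially over $U'$. The new complex bundle is $E\oplus\lambda$. In case (3) it is a sum of line bundles.

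\emph{The map $j$.} Taking orthogonal complements to the $K$-orbits in $\wt F\times S(V)\times D^2$ gives an injection
\[
TQ\longrightarrow TF\oplus\nu\oplus\lambda.
\]
Its cokernel is spanned by the orbit direction and the radial direction of $V$, both fixed by the stabilizers. Compose it with $j|_F\oplus\mathrm{id}_\lambda$, on whose kernel and cokernel both $\Gamma_y$ and $K$ act trivially. The composite $j_Q$ is faithful on moving parts.

Along $S(\nu)=\partial Q$, a moving vector is tangent to $S(\nu)$ and orthogonal to the orbit. So $j_Q$ and $j\oplus0$ agree on moving parts there. We may therefore interpolate between them in a thin collar. This gives the unitary structure on $X'$.

\emph{The marking.} For $k\in A$, the element $\gamma_k$ acts on $L_i|_F$ by a character of the cyclic group $A$. This character is constant on $F$, so it equals $k\mapsto k^{b_i}$ for some integer $b_i$. Let $K$ act on $L_i|_F$ with weight $b_i$. As above, $L_i$ then extends over $U'$. Put $\cL'=(L_1,\dots,L_s,\lambda)$. Statement (1) is clear.

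The group $\Gamma_{x'}$ is the stabilizer of $(y,v)$ in $\wh\Gamma$. Its elements acting trivially on $\lambda$ are those in $\ker\psi=\Gamma_y$. This proves the first formula in (2).

For each $\gamma\in\Gamma_y$, the set of $k\in K$ with $\gamma kv=v$ is empty or a coset of the stabilizer of $v$ in $K$. The latter has order at most $a$. So the stabilizer of $(y,v)$ in $\Gamma_y\times K$ has order at most $a|\Gamma_y|$. It contains the kernel of $\Gamma_y\times K\to\wh\Gamma$, which has order $m$. This proves the inequality.
\end{proof}

\section{The existence theorem}

\subsection{Resolution of singularities}
We first make the marking faithful, which in particular makes all isotropy groups abelian.

\begin{Lemma}\label{lem:one}
Finitely many blow-ups turn a unitary orbifold into one with a faithful marking.
\end{Lemma}

\begin{proof}
Start with the empty marking. Suppose that $d=\max_x|\Gamma_x^\cL|$ is greater than $1$. In a linear chart at $x$, the group $\Gamma^\cL$ of a nearby point is its stabilizer in the normal subgroup $H=\Gamma^\cL_x$ of $\Gamma_x$. Hence $\{|\Gamma_x^\cL|=d\}$ is closed, and is given locally by the $\Gamma_x$-invariant subspace $T_x^H$. It is a suborbifold contained in $\Sigma$, with finitely many components. Let $F$ be one of them.

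Along $F$, the bundles $TF$ and $\nu$ are the fixed and moving parts of $TX$ under the groups $H$. Let $E'$ and $E''$ be the fixed and moving parts of $E$, and let $K$ act on $E''$ with weight one. Since $j$ is faithful on moving parts, this is a center.

No nonzero vector of $\nu_y$ is fixed by $H$. So Proposition~\ref{prop:iso}(2) gives $|\Gamma_{x'}^{\cL'}|<d$ on $D$. By Proposition~\ref{prop:iso}(1), the blow-up removes one component of $\{|\Gamma_x^\cL|=d\}$ and creates none. Repeating, we lower $d$, and eventually reach $d=1$.
\end{proof}

\begin{Lemma}\label{lem:two}
Finitely many blow-ups turn a unitary orbifold with a faithful marking into a manifold.
\end{Lemma}

\begin{proof}
The marking embeds every $\Gamma_x$ in the torus $T=(S^1)^s$, compatibly with the inclusions of nearby isotropy groups. For a nontrivial finite subgroup $C\subset T$, consider
\[
X^C=\{x\in U:C\subset\Gamma_x\}.
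\]
This is a closed subset of $\Sigma$. Locally it is the subspace $T_x^C$, which is invariant since $\Gamma_x$ is abelian. So it is a suborbifold.

Suppose that $d=\max_x|\Gamma_x|>1$. The set $\{|\Gamma_x|=d\}$ has finitely many components, and on each of them the subgroup $\Gamma_x\subset T$ is constant. Pick one component, and an element $c$ of prime order $p$ in its isotropy group. Let $C=\langle c\rangle$, and let $F$ be the component of $X^C$ containing the chosen component.

Put $E'=(E|_F)^C$ and $E''=E_1\oplus\dots\oplus E_{p-1}$, where $c$ acts on $E_r$ by $e^{2\pi ir/p}$. Let $K$ act on $E_r$ with weight $r$. This is a center. The element $e^{2\pi i/p}\in K$ acts on each chart $\wt F\times V$ as $c$ does, so $p$ divides $m$. Proposition~\ref{prop:iso}(2) gives
\begin{equation}\label{eq:drop}
|\Gamma_{x'}|\le\frac{p-1}{p}\,|\Gamma_y|<d\qquad\text{for all }x'\in D.
\end{equation}
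It also shows that the new marking is faithful.

Each component of $\{|\Gamma_x|=d\}$ either lies in $F$ or is disjoint from it. Thus the blow-up removes at least one of these components and creates none. We conclude by induction, as before.
\end{proof}

The centers just used need not be odd. In the split case we can correct this.

\begin{Lemma}\label{lem:spin}
Suppose that $X$ is split and $X^\circ$ is spin. Then finitely many blow-ups at odd centers turn $X$ into a manifold.
\end{Lemma}

\begin{proof}
Write $E=L_1\oplus\dots\oplus L_s$. These line bundles form a faithful marking, because $\Gamma_x$ acts effectively on the moving part of $T_x$, which is isomorphic to that of $E_x$. Choose $c$, $p$ and $F$ as in the proof of Lemma~\ref{lem:two}. Number the summands so that $E''=(L_1\oplus\dots\oplus L_q)|_F$, where $q\ge1$ and $c$ acts on $L_i$ by $e^{2\pi ir_i/p}$ with $0<r_i<p$.

Consider the two actions of $K$ with weights
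\[
(r_1,r_2,\dots,r_q)\qquad\text{and}\qquad(r_1-p,r_2,\dots,r_q).
\]
Both define centers. For both, all weights have absolute value at most $p-1$, and $e^{2\pi i/p}$ acts as $c$. So \eqref{eq:drop} holds for either choice.

For either action, the path $t\mapsto e^{2\pi it/p}$, $0\le t\le1$, is a loop of diffeomorphisms of $\nu^\circ$, because $c$ induces the identity of the orbifold $\nu$. The two loops differ by one full rotation of the summand $L_1\subset\nu$.

This rotation is odd. Indeed, in a chart $\wt F\times V$ it is the rotation of one complex coordinate. It is odd for the unique spin structure of the chart, and the spin structure of $\nu^\circ$ pulls back to that one.

Hence one of the two loops is odd, and we choose the corresponding weights. That loop is the $(m/p)$-th power of the loop given by $\overline K$, so the center is odd. By Propositions~\ref{prop:blow}(4) and~\ref{prop:iso}(3), the blow-up is again split with spin regular part. The pair consisting of $\max|\Gamma_x|$ and the number of components on which this maximum is attained has decreased in the lexicographic order. We may therefore repeat the step, marking the blow-up by the summands of its own bundle, until the singular set is empty.
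\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Apply Lemmas~\ref{lem:one} and~\ref{lem:two}, or Lemma~\ref{lem:spin} in the split spin case. We obtain blow-ups
\[
\wt X=X_r\longrightarrow X_{r-1}\longrightarrow\dots\longrightarrow X_0=X,
\]
where $\wt X$ is a manifold. Let $\rho$ be the composite, which has degree one. By Proposition~\ref{prop:blow}, $X_{i-1}$ is bordant over $X_{i-1}$ to $X_i\sqcup P_i$, where $P_i$ is a psc orbifold mapping to $\Sigma(X_{i-1})$. Each blow-down map can be taken radial in the tube, so it sends the singular set into the singular set. Concatenate the bordisms and put $P=\bigsqcup_iP_i$. In the split spin case all centers are odd, so the spin structures extend by Proposition~\ref{prop:blow}(4).
\end{proof}

\subsection{Proofs of the main results}

\begin{Proposition}\label{prop:nec}
If $X$ is a closed connected unitary orbifold with a psc metric, then $\wt X$ is bordant over $X$, through a smooth manifold, to a psc manifold. In the split spin case this bordism can be taken to be spin.
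\end{Proposition}

\begin{proof}
Theorem~\ref{thm:res} gives a bordism over $X$ from the psc orbifold $X\sqcup-P$ to $\wt X$. Apply Theorem~\ref{thm:surg} to it. Since $\wt X$ has no singular points, neither has $W_2$. So $W_2$ is a smooth bordism from a psc manifold $Y$ to $\wt X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}]
Part (1) was noted in Section~2.3. For (2), take $Y$ from Proposition~\ref{prop:nec}, with its map $f$ to $X$. Then $f_*[Y]=\rho_*[\wt X]=[X]$.

By \cite[Theorem~1.1]{OAI}, the rational fundamental class of a closed connected oriented psc manifold maps to zero in the homology of its fundamental group. On each component of $Y$, the map $uf$ factors up to homotopy through the classifying map of that component. Hence $u_*[X]=0$ rationally.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pi}]
If $X$ has a psc metric, then $[\wt X,u\rho]$ has a psc representative by Proposition~\ref{prop:nec}. Conversely, let $Y$ be such a representative. By Theorem~\ref{thm:res}, $X$ is bordant over $B\pi$ to the psc orbifold $Y\sqcup P$, and in case (2) the bordism is spin. Theorem~\ref{thm:bord} gives a psc metric on $X$.

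For the last assertion, note that $\pi$ is finitely presented. So $\wt X$ is spin bordant over $B\pi$ to a connected manifold $M$ with $\pi_1(M)\cong\pi$. Bordism invariance and the vanishing of $\alpha^\pi(P)$ give
\begin{equation}\label{eq:alpha}
\alpha^\pi(M)=\alpha^\pi(\wt X)=\alpha^\pi(X).
\end{equation}
The Gromov--Lawson--Rosenberg conjecture asserts that $M$ has a psc metric when this class vanishes, and then $X$ has one by what we have just proved. The converse is Theorem~\ref{thm:obs}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis of Theorem~\ref{thm:pi} holds with $\pi$ trivial. For $n\ge5$, every oriented bordism class contains a simply connected non-spin manifold, and such a manifold has a psc metric \cite[Corollary~C]{GL}. This proves (1).

A closed simply connected spin manifold of dimension at least five has a psc metric exactly when its $\alpha$-invariant vanishes \cite[Theorem~A]{St}. Together with \eqref{eq:alpha}, this proves (2).
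\end{proof}

\begin{Remark}\label{rem:pi}
The assumption on fundamental groups in Theorem~\ref{thm:pi} is needed. Let $M$ be a simply connected non-spin closed $6$-manifold, and let $X=(T^6/\pm1)\,\#\,M$, the sum being taken at a regular point. This orbifold is unitary and its underlying space is simply connected, so the class of $\wt X$ has a psc representative. The universal cover of $X^\circ$ is not spin. However, $X$ has the orbifold double cover $T^6\#M\#M$, which admits no psc metric \cite{SY}.
\end{Remark}

\begin{proof}[Proof of Corollary~\ref{cor:var}]
The orbifold $X$ is unitary by Example~\ref{ex}(a). Since $w_2(X^\circ)$ is the reduction of the canonical class, $X^\circ$ is not spin. So Theorem~\ref{thm:main}(1) applies.

Now let $X=\overline{\cM}_g$ with $g\ge5$. Let $\cM^0\subset X^\circ$ be the locus of smooth curves without automorphisms. Its preimage in Teichm\"uller space is the complement of an analytic set of complex codimension at least two. Hence $\cM^0$ has the same fundamental group and the same $H^2$ as the mapping class group.

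The map $\pi_1(\cM^0)\to\pi_1(X^\circ)$ is onto, because $\cM^0$ is Zariski open. The mapping class group is generated by Dehn twists about nonseparating curves. These are conjugate to meridians of the divisor of irreducible nodal curves, whose generic point is a smooth point of $X$. So $X^\circ$ is simply connected.

Finally, $H^2(\cM^0;\bZ)$ is infinite cyclic, generated by the Hodge class $\lambda_1$ \cite{Har,AC}, and the canonical class of $\cM^0$ is $13\lambda_1$ \cite{HM}. So the canonical class is not divisible by two.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{Spin orbifolds that are not split}
We expect Theorem~\ref{thm:main}(2) to hold for all unitary orbifolds. Splitting entered through the choice of an odd center. For a general unitary orbifold the blow-ups of Lemmas~\ref{lem:one} and~\ref{lem:two} need not be odd, and when all invariant summands of $\nu$ have even rank, changing the weights as in Lemma~\ref{lem:spin} does not change the parity. A different source of closed psc spin orbifolds seems to be needed.

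\subsection{Real singularities}
Does Theorem~\ref{thm:main}(1) hold without a unitary structure? The first case is a stratum with isotropy $\{\pm1\}$ whose link bundle, with fiber $\bR P^{2k-1}$, has no complex reduction. There is then no circle action with which to blow up.

\subsection{Isotropy that survives in the fundamental group}
When the isotropy groups map nontrivially to $\pi_1(X^\circ)$, the equivariant index gives further obstructions, and our blow-ups discard this information. Is there a version of Theorem~\ref{thm:res} that retains it? Such a theorem would bear on invariant psc metrics for finite group actions with fixed points.

\subsection{General links}
For a conical singularity with an arbitrary prescribed psc metric on the link, the existence problem is that of deciding whether an element of Stolz's group $R_n$ vanishes (compare \cite[Section~7.2]{BPR2}). It is not known whether the index detects this, even for the trivial fundamental group. Our results avoid the question because unitary quotient singularities can be traded for psc orbifolds one center at a time. Which other singularities of algebraic geometry, for instance the log terminal ones, can be resolved in this way?

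\end{document}
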